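\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dem}{\par\noindent{\em Proof\/: }}
\newcommand{\findemo}{\hfill$\Box$\medskip}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{nota}[defi]{Remark}

\begin{document}

\title{Small Weierstrass non-gaps and the limits of list decoding
for algebraic geometry codes over a fixed field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every characteristic, we construct asymptotically good curves over a
fixed finite field whose Weierstrass semigroup at one point has
unboundedly many elements close to its multiplicity. Their one-point
codes lie above the Gilbert-Varshamov bound, and we prove that the
Guruswami-Sudan bound is sharp for them. With two candidate symbols per
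position, the list size jumps at rate $1/2$ from a constant to a
superpolynomial function of the length $n$. For ordinary list decoding,
at infinitely many rates, it jumps at the Johnson radius from a constant
to at least $n^{1/2-\varepsilon}$. The latter lists also become
superpolynomial if a few poles at unspecified places are allowed.
\end{abstract}

\section{Introduction}

A basic question about algebraic geometry codes (AG codes) is how much
noise can be removed from them efficiently. Majority voting \cite{FR}
reaches half the Feng-Rao distance. It needs a Weierstrass semigroup and
a function for each of its elements, and Campillo and Farr\'an \cite{CF}
showed how to obtain these data from a plane model. If the decoder may
return a list, the algorithm of Guruswami and Sudan \cite{GS} goes
further. Given $\ell$ candidate symbols at each of $n$ points, it finds
the functions of $\LL(mP)$ which take a candidate value at $\theta n$
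points or more, provided that
$$\theta^{2}>\ell\,m/n.\eqno[\mathrm J]$$
This is the Johnson bound. The case $\ell=1$ is {\em list decoding}. The
case $\ell\geq2$ is {\em list recovery}, the simplest form of
soft-decision decoding.

In genus zero much is known about the sharpness of $[\mathrm J]$. Over
prime fields, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}
and Jeronimo \cite{Jer} recently replaced it by $\theta>m/n+\varepsilon$,
and \cite{Jer} does so for every fixed $\ell$. Over extension fields,
Guruswami and Rudra \cite{GR} proved that $[\mathrm J]$ is sharp for list
recovery. For $\ell=1$, after the work of Ben-Sasson, Kopparty and
Radhakrishnan \cite{BKR}, superpolynomial lists at the Johnson radius
were found by Alrabiah, Goyal and Guruswami \cite{AGG}, and in
characteristic $2$ also by Zhu \cite{Zhu} and by Dao, Kominers, Thaler
and Zheng (see \cite{AGG}).

These lists grow only because the field grows. If they are pulled back
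to long codes over a fixed field, which is the case AG codes were made
for, they stay bounded. Over a fixed field there are positive results
for special codes: one reaches $\theta>m/n+\varepsilon$ with bounded
lists, for $\ell=1$, by random puncturing \cite{BDGZ} or by a careful
choice of non-rational evaluation points \cite{XYZ}. It is then natural
to ask whether $[\mathrm J]$ can be improved for {\em all} AG codes over
a fixed field, at least if the genus is small compared with the length.

Our aim is to show that this is not possible, in any characteristic. For
list recovery with $\ell=2$, and for many other values of $\ell$, we
obtain $2^{(\log n)^{t}}$ codewords just beyond $[\mathrm J]$, where $t$
is as large as we wish (theorem \ref{recovery}). Hence no polynomial time
algorithm can list them, however large the fixed characteristic may be.
For list decoding at the rates $Q^{-2}$ and $(1-Q^{-1})^{2}$, $Q$ being a
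power of the characteristic, we obtain $n^{1/2-\varepsilon}$ codewords
just beyond the Johnson radius (theorem \ref{decoding}). Thus some
special choice, as in \cite{BDGZ,XYZ}, is necessary for bounded lists. To
our knowledge these are the first results of this kind for asymptotically
good AG codes over a fixed field.

For $\ell=1$ we fall short of a superpolynomial bound, so a polynomial
time list decoder beyond the Johnson radius is not excluded. We do prove
that no such decoder can also handle $\varepsilon n$ extra poles at
unspecified places (theorem \ref{moving}).

The starting point is the curve ${\rm Y}^{8}+{\rm Y}={\rm X}^{2}({\rm
X}^{8}+{\rm X})$ of \cite{HS}, which appears in \cite{CF} as an exception
to the Abhyankar-Moh theorem. In its semigroup $\langle
8,10,12,13\rangle$ all the generators are close to the multiplicity. In
section {\bf 3} we impose about $\log n$ equations of the same shape on a
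Garcia-Stichtenoth curve with $O(\log n)$ points. This gives about $\log
n$ small non-gaps while the genus remains a small fraction of $n$. In
section {\bf 4} the lists are built from the functions achieving these
non-gaps.

\section{Weierstrass semigroups and list decoding}

We fix here the notation and recall the upper bound which will turn out
to be sharp; see \cite{Sti} for the general theory. Let $\chi$ be a
non-singular, projective and absolutely irreducible curve of genus $g$
over $\F_{q}$, with function field $K$, and let $P,P_{1},\ldots,P_{n}$ be
distinct rational points. Write
$$\deg f\doteq-\upsilon_{P}(f)\quad(f\in K),\qquad
R\doteq\bigcup_{m\geq0}\LL(mP).$$
The degrees of the non-zero elements of $R$ form the Weierstrass
semigroup $\Gamma_{P}$. For $m<n$, evaluation at $P_{1},\ldots,P_{n}$
identifies $\LL(mP)$ with a one-point code of dimension at least $m+1-g$
and minimum distance at least $n-m$.

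\begin{defi}
For $m<n$, denote by $L_{\ell}(m,\theta)$ the maximum, over all sets
$S_{1},\ldots,S_{n}\subseteq\F_{q}$ with at most $\ell$ elements each, of
the number of $f\in\LL(mP)$ such that $f(P_{i})\in S_{i}$ for at least
$\theta n$ indices $i$.
\end{defi}

\begin{prop}[Johnson bound]\label{johnson}
If $[\mathrm J]$ holds, then
$$L_{\ell}(m,\theta)\leq\frac{\ell}{\theta^{2}-\ell m/n}\,.$$
\end{prop}

\dem
Take $L$ such functions and, for $y\in S_{i}$, let $N_{i,y}$ be the
number of them with value $y$ at $P_{i}$. Two of them coincide at no more
than $m$ points, so $\sum N_{i,y}^{2}\leq Ln+L^{2}m$. Since
$\sum N_{i,y}\geq L\theta n$, the Cauchy-Schwarz inequality gives
$(L\theta n)^{2}\leq\ell n\,(Ln+L^{2}m)$.
\findemo

A non-constant $f\in R$ whose values at the $P_{i}$ lie in a set of $Q$
elements has $\deg f\geq n/Q$. For $Q=q$ this is the bound of Lewittes
\cite{Lew} on the multiplicity of $\Gamma_{P}$. We shall need many
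functions for which this inequality is almost an equality.

\section{Curves with many small non-gaps}

In this section we construct the curves, first with many functions of
degree close to $n/q$, and then with many more of degree close to $n/Q$
and values in a subfield $\F_{Q}$. The curves are fibre products of
Artin-Schreier covers, a classical source of curves with many points
\cite{GV}. Abelian covers of a fixed curve are asymptotically bad
\cite{FPS}, so the base has to grow too, as it does for the cyclic covers
of \cite{GX}.

\subsection{The base curve}

Fix a prime $p$ and an integer $b\geq5$. Let $q=\lambda^{2}$ be a large
even power of $p$, and let $h$ be the largest power of $p$ such that
\begin{quote}
(H)\qquad $4\,(p\,b\,h^{2})^{b}\leq\lambda$.
\end{quote}
Thus $h\geq c\,q^{1/(4b)}$ for some $c>0$ depending on $p$ and $b$. We
assume that $q$ is large enough to have $h\geq p$.

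We use the following properties of the tower of Garcia and Stichtenoth
(\cite{GaSt}, \cite[section 7.4]{Sti}). For every power $d$ of $\lambda$
there is a function field $K_{0}$ of degree $d$ over $\F_{q}(x)$ such that:
\begin{itemize}
\item the pole of $x$ is totally ramified, with a rational place $P_{0}$
above it;
\item the $q-\lambda$ places $x=\xi$ with $\xi\in\F_{q}$ and
$\xi^{\lambda}+\xi\neq0$ split completely;
\item the genus $g_{0}$ of $K_{0}$ is at most $\gamma\doteq\lambda d$.
\end{itemize}
Let $D_{0}$ be the set of the $(q-\lambda)d$ rational places given by the
second item. Define $\deg_{0}$ and $R_{0}$ from $P_{0}$ as in section
{\bf 2}. With $\kappa\doteq pb+3$, condition (H) implies
$2\kappa h^{2}\leq\lambda$, that is,
\begin{equation}\label{small}
\kappa h\gamma\leq\frac{qd}{2h}\,.
\end{equation}

The integer $2\gamma+1$ is a non-gap at $P_{0}$, and it is prime to $p$.
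Fix $\tau\in R_{0}$ with $\deg_{0}\tau=2\gamma+1$. Let
$W\doteq\LL(b\gamma P_{0})$ and $\rho\doteq\dim W$, so that
$(b-1)\gamma<\rho\leq b\gamma+1$. Set
$$\Lambda\doteq x^{q}-x,\qquad\alpha_{\beta}\doteq\tau\beta^{p},\qquad
A_{\beta}\doteq\alpha_{\beta}^{h}\qquad(\beta\in W).$$
The map $\beta\mapsto A_{\beta}$ is additive, and
$A_{\mu\beta}=\mu^{ph}A_{\beta}$ for $\mu\in\F_{q}$. For $\beta\neq0$, the
integer $\deg_{0}\alpha_{\beta}$ is prime to $p$ and at most
$\kappa\gamma$.

\subsection{Artin-Schreier covers}

The function $A_{\beta}\Lambda$ vanishes on $D_{0}$, so its pole order is
large. The next result shows that most of this pole does not contribute
to the conductor.

\begin{prop}\label{conductor}
For $0\neq\beta\in W$, the equation $z^{p}-z=A_{\beta}\Lambda$ defines an
extension of degree $p$ of $K_{0}$ which is ramified exactly at $P_{0}$,
with conductor exponent at most $2qd/h$.
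\end{prop}

\dem
Write $\alpha=\alpha_{\beta}$ and $w=\alpha x^{q/h}$. Then
$$A_{\beta}\Lambda=(w^{h}-w)+u,\qquad u\doteq\alpha x^{q/h}-\alpha^{h}x.$$
As $h$ is a power of $p$, the term $w^{h}-w$ has the form
$w_{1}^{p}-w_{1}$ with $w_{1}\in K_{0}$, so the extension is also given by
$z^{p}-z=u$. By (\ref{small}),
$$\deg_{0}(\alpha^{h}x)\leq\frac{qd}{2h}+d<\frac{qd}{h}\,.$$
Hence $\deg_{0}u=qd/h+\deg_{0}\alpha$, which is prime to $p$, and $u$ has
no other pole. By \cite[proposition 3.7.8]{Sti} only $P_{0}$ ramifies, and
the conductor exponent is $\deg_{0}u+1\leq2qd/h$.
\findemo

Choose a basis $\beta_{1},\ldots,\beta_{\rho}$ of $W$ with distinct pole
orders, and define $K\doteq K_{0}(v_{1},\ldots,v_{\rho})$ by
$$v_{i}^{q}-v_{i}=A_{\beta_{i}}\,(x^{q}-x),\qquad1\leq i\leq\rho.
\eqno[\star]$$
For $\beta=\sum\mu_{i}\beta_{i}$ put
$v_{\beta}\doteq\sum\mu_{i}^{ph}v_{i}$, so that
$v_{\beta}^{q}-v_{\beta}=A_{\beta}\Lambda$.

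\begin{prop}\label{cover}
The extension $K/K_{0}$ is Galois with group $\F_{q}^{\rho}$, acting by
translations on $(v_{1},\ldots,v_{\rho})$. The place $P_{0}$ is totally
ramified, the places of $D_{0}$ split completely, and the genus of $K$
satisfies
$$g\leq q^{\rho}\,(g_{0}+qd/h).$$
\end{prop}

\dem
Let $T({\rm Z})={\rm Z}+{\rm Z}^{p}+\ldots+{\rm Z}^{q/p}$. The function
$z_{\beta}=T(v_{\beta})$ satisfies
$z_{\beta}^{p}-z_{\beta}=A_{\beta}\Lambda$. By proposition
\ref{conductor}, the map $\beta\mapsto A_{\beta}\Lambda$ embeds $W$ in
$K_{0}/\{z^{p}-z\;|\;z\in K_{0}\}$. By Artin-Schreier theory the
$z_{\beta}$ generate an extension of degree $\sharp W=q^{\rho}$. Since
$[K:K_{0}]\leq q^{\rho}$, this extension is $K$. Thus the Galois group
consists of all the translations, and its non-trivial characters
correspond to the non-zero $\beta\in W$.

All these characters are ramified at $P_{0}$, so the inertia group there
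is the whole group. In particular $\F_{q}$ is the full constant field of
$K$. At a place of $D_{0}$ each equation $[\star]$ reduces to
$v^{q}=v$, and Hensel's lemma gives the splitting. Finally, the Hurwitz
formula and the conductor-discriminant formula \cite[chapter VI]{Ser}
give
$$2g-2\leq q^{\rho}(2g_{0}-2)+(q^{\rho}-1)\,\frac{2qd}{h}\,,$$
and the bound follows.
\findemo

Let $\chi$ be the curve of $K$, let $P$ be the point above $P_{0}$, and let
$P_{1},\ldots,P_{n}$ be the points above $D_{0}$. We denote by $\X(q,b)$
the sequence of these pointed curves as $d$ runs over the powers of
$\lambda$. Notice that the field $\F_{q}$ is fixed along the sequence and
that $n\to\infty$. The properties we need are collected below.

\begin{thm}\label{curves}
For a curve of $\X(q,b)$, set $e\doteq\deg x=q^{\rho}d$. Then:
\begin{description}
\item[(i)] $n\leq qe\leq(1+1/h)\,n$ and $g\leq4n/h$.
\item[(ii)] $\rho\geq\frac13\log_{q}n$.
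\item[(iii)] The functions $v_{1},\ldots,v_{\rho}$ belong to $R$, and their
degrees are $\rho$ distinct elements of $\Gamma_{P}$ in the interval
$(e,(1+1/h)\,e]$.
\item[(iv)] The map $(v_{1},\ldots,v_{\rho})$ is a bijection from the fibre
above any place of $D_{0}$ onto $\F_{q}^{\rho}$.
\end{description}
\end{thm}

\dem
One has $n=(q-\lambda)e$ and $h\leq\lambda-1$, which gives the bounds on
$qe$. Moreover $g\leq e(\lambda+q/h)\leq2qe/h\leq4n/h$. Item {\bf (ii)}
follows from $n\leq q^{\rho+1}d$ and $d\leq\rho$. By $[\star]$, the
function $v_{i}$ is integral over $R_{0}$, and
$$q\deg v_{i}=qe+q^{\rho}\,h\deg_{0}\alpha_{\beta_{i}}\,.$$
The last terms are positive and distinct, and they are at most $qe/(2h)$
by (\ref{small}). This proves {\bf (iii)}. For {\bf (iv)}, the Galois group
acts simply transitively both on the fibre and on $\F_{q}^{\rho}$, and the
map is compatible with the two actions.
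\findemo

\begin{nota}
For the one-point codes on these curves, rate plus relative distance is at
least $1-4/h=1-O(q^{-1/(4b)})$. At a fixed relative distance in $(0,1)$,
the Gilbert-Varshamov bound only gives $1-\Theta(1/\log q)$. So, for large
$q$, all the codes of section {\bf 4} lie above that bound.
\end{nota}

\subsection{Functions with values in a subfield}

Guruswami and Rudra \cite{GR} use polynomials which are multilinear in the
conjugates of one variable, and their number is bounded in terms of $q$.
We now have $\rho$ variables. We also keep the conjugates far apart, so
that the highest one accounts for almost the whole degree.

\begin{prop}\label{subfield}
Let $Q$ be a power of $p$, let $\varepsilon>0$, and let $t\geq1$ be an
integer. Assume that $q$ is a sufficiently large square power of $Q$.
Then, for every curve of $\X(q,b)$ with $n$ large, there is a set
$U\subseteq R$ of at least $Q\cdot2^{(\log n)^{t}}$ non-constant
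functions, no two of which differ by a constant, such that every $c\in U$
satisfies:
\begin{description}
\item[(i)] $c(P_{i})\in\F_{Q}$ for all $i$.
\item[(ii)] $\deg c\leq(1+\varepsilon)\,n/Q$.
\item[(iii)] $c^{Q}-c=a^{Q}\Lambda$ for some non-zero $a\in R$ with
$\deg a\leq\varepsilon n/Q$.
\end{description}
\end{prop}

\dem
Set $r=t+1$ and choose $j\geq1$ with $(1-Q^{-j})^{-1}<1+\varepsilon$.
Write $q=Q^{s}$. For $q$ large one has
$$s\geq jr,\qquad Q\mid h,\qquad
(1+1/h)^{2}\,(1-Q^{-j})^{-1}\leq1+\varepsilon.$$
Take disjoint subsets $J_{0},\ldots,J_{r-1}$ of $\{1,\ldots,\rho\}$ with
$\lfloor\rho/r\rfloor$ elements each. For a family $G=(g_{I})$ of elements
of $\F_{q}$, indexed by $I=(i_{0},\ldots,i_{r-1})\in
J_{0}\times\ldots\times J_{r-1}$, define
$$M_{u}\doteq\sum_{I}g_{I}^{Q^{u}}\prod_{k=0}^{r-1}
v_{i_{k}}^{Q^{[kj+u]}},\qquad c_{G}\doteq\sum_{u=0}^{s-1}M_{u}\,,$$
where $[\,\cdot\,]$ is the remainder modulo $s$. Notice that
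$M_{s}=M_{0}$.

As a polynomial in the $v_{i}$, the function $c_{G}$ has no constant term
and has degree less than $q$ in each variable. Different pairs $(I,u)$
give different monomials, since the variables which occur determine $I$
and the exponent of $v_{i_{0}}$ determines $u$. By theorem \ref{curves}
{\bf (iv)}, $c_{G}$ is constant only for $G=0$. The map $G\mapsto c_{G}$ is
additive, so $U\doteq\{c_{G}\;|\;G\neq0\}$ has
$q^{\lfloor\rho/r\rfloor^{r}}-1$ elements, which are distinct modulo
constants. By theorem \ref{curves} {\bf (ii)} this exceeds
$Q\cdot2^{(\log n)^{t}}$ for $n$ large.

For fixed $u$, the integers $[kj+u]$ are at most $s-1$ and differ
pairwise by at least $j$. Therefore
$$\deg c_{G}\leq(1+1/h)\,e\,\frac{Q^{s-1}}{1-Q^{-j}}
\leq\frac{(1+1/h)^{2}}{1-Q^{-j}}\cdot\frac nQ\,,$$
which gives {\bf (ii)}.

Now compare $M_{u}^{Q}$ with $M_{u+1}$ term by term. They coincide unless
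$[kj+u]=s-1$ for some $k$, which is then unique. In that case the factor
$v_{i_{k}}^{q}$ in the first is replaced by $v_{i_{k}}$ in the second, and
all the other factors are equal and are $Q$-th powers in $R$. By
$[\star]$ and since $Q\mid h$, the difference $v_{i_{k}}^{q}-v_{i_{k}}$ is
$\Lambda$ times a $Q$-th power in $R$. Summing over $u$ and $I$ we get
$c_{G}^{Q}-c_{G}=a^{Q}\Lambda$ with $a\in R$. Here $a\neq0$ because $c_{G}$
is not constant, and $\deg a=\deg c_{G}-qe/Q\leq\varepsilon n/Q$. This is
{\bf (iii)}, and {\bf (i)} follows because $\Lambda(P_{i})=0$.
\findemo

\section{Lists at the Johnson bound}

We now apply the preceding results to the one-point codes on $\X(q,b)$.
List recovery is treated first. For list decoding one has to divide by an
auxiliary function, and this creates poles outside $P$. These poles are
left free in section {\bf 4.2} and removed in section {\bf 4.3}.

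\subsection{List recovery}

\begin{thm}\label{recovery}
Let $\ell\geq2$ be either a power of $p$ or prime to $p$, let
$0<\varepsilon<1/2$, and let $t\geq1$ be an integer. There is a power $Q$
of $p$ with the following property. If $q$ is a sufficiently large square
power of $Q$, then the curves of $\X(q,5)$ with $n$ large have
$g\leq\varepsilon n$, and
$$L_{\ell}(m,1-\varepsilon)\;\left\{\begin{array}{ll}
\leq1/\varepsilon&\mbox{for }m\leq(1/\ell-2\varepsilon)\,n,\\[3pt]
\geq2^{(\log n)^{t}}&\mbox{for }m=\lfloor(1/\ell+\varepsilon)\,n\rfloor.
\end{array}\right.$$
If $\ell$ is a power of $p$, the lower bound also holds for
$L_{\ell}(m,1)$.
\end{thm}

\dem
The bound on $g$ comes from theorem \ref{curves} {\bf (i)}. The upper bound
is proposition \ref{johnson}, since
$(1-\varepsilon)^{2}-(1-2\ell\varepsilon)\geq\ell\varepsilon$.

If $\ell$ is a power of $p$, take $Q=\ell$ and $S_{i}=\F_{Q}$ for all $i$.
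The set $U$ of proposition \ref{subfield} is then the required list.

If $\ell$ is prime to $p$, take $Q\equiv1\pmod\ell$ with
$Q\geq1/\varepsilon$, and let every $S_{i}$ be the group of $\ell$-th roots
of unity. For $c\in U$, let $\mu\in\F_{Q}$ be a value that $c$ takes at no
more than $n/Q$ of the points $P_{i}$, and set
$$f\doteq(c-\mu)^{(Q-1)/\ell}.$$
Then $\deg f\leq(1+\varepsilon)n/\ell$, and $f(P_{i})\in S_{i}$ whenever
$c(P_{i})\neq\mu$. The function $f$ determines $c-\mu$ up to a factor in
$\F_{Q}^{\ast}$, and $c-\mu$ determines $c$. So at least $\sharp U/Q$
different functions $f$ are obtained.
\findemo

\begin{nota}
The value $\ell=2$ is allowed for every $p$, and the threshold $m/n=1/2$
does not depend on $p$. By contrast, Reed-Solomon codes over prime fields
have polynomial lists for $\ell=2$ and agreement $1-\varepsilon$ at all
rates below $1-2\varepsilon$ \cite{Jer}. Thus that theorem does not extend
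to all AG codes under any hypothesis of the form ``$p$ is larger than a
constant and $g/n$ is smaller than a constant'', even over a fixed field.
\end{nota}

\subsection{Functions with moving poles}

Let $q$ be a power of $Q$, and set $y\doteq x^{q/Q}$. The next result turns
a function with values in $\F_{Q}$ into an approximation of $y$. For
quadratic forms on the line, this device and its high rate variant (used
in section {\bf 4.3}) are those of \cite{AGG}.

\begin{prop}\label{root}
Let $c,a\in R$ satisfy $c^{Q}-c=a^{Q}\Lambda$ with $a\neq0$, and set
$w\doteq c/a$. Then
\begin{equation}\label{eqw}
w^{Q}-a^{1-Q}w=\Lambda,\qquad\deg w=\frac{qe}{Q}\,,\qquad
\deg(y-w)\leq\frac{qe}{Q^{2}}\,.
\end{equation}
Moreover, $w$ determines $a$ and $c$ up to a common factor in
$\F_{Q}^{\ast}$.
\end{prop}

\dem
The first equality is the hypothesis divided by $a^{Q}$. Comparing degrees
in the hypothesis gives $Q\deg c=Q\deg a+qe$, which is the second one.
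Next,
$$(y-w)^{Q}=x^{q}-w^{Q}=x-a^{1-Q}w,$$
and the right hand side has degree at most $qe/Q$. Finally,
$a^{Q-1}=w/(w^{Q}-\Lambda)$ and $c=aw$.
\findemo

\begin{thm}\label{moving}
Let $Q$, $\varepsilon$, $t$ be as in proposition \ref{subfield}, and let
$q$ be a sufficiently large square power of $Q$. On every curve of
$\X(q,5)$ with $n$ large there are at least $2^{(\log n)^{t}}$ functions
$f$ such that:
\begin{itemize}
\item $\deg f\leq(Q^{-2}+\varepsilon)\,n$;
\item the poles of $f$ outside $P$ have total degree at most
$\varepsilon n$;
\item $f(P_{i})=y(P_{i})$ for at least $(Q^{-1}-\varepsilon)\,n$ indices
$i$.
\end{itemize}
\end{thm}

\dem
For $c\in U$, let $\mu\in\F_{Q}$ be a value taken by $c$ at $n/Q$ or more
of the points $P_{i}$. The function $c-\mu$ satisfies proposition
\ref{subfield} {\bf (iii)} with the same $a$. Set $f\doteq y-(c-\mu)/a$.
Its degree is bounded by proposition \ref{root} and theorem \ref{curves}
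{\bf (i)}. Its other poles are bounded by the divisor of zeros of $a$,
which has degree at most $\varepsilon n$. It agrees with $y$ wherever
$c=\mu$ and $a\neq0$. By proposition \ref{root}, each $f$ comes from fewer
than $Q$ elements of $U$.
\findemo

\subsection{List decoding}

In order to obtain codewords, the zeros of $a$ must lie in one small
divisor common to the whole list. We achieve this by going back to the
functions $v_{\beta}$ and choosing $\beta$ with all its zeros in a
prescribed set. Many such $\beta$ exist by the pigeonhole principle in the
class group, as in the count of light codewords in \cite{ABV}.

\begin{prop}\label{pool}
There are non-zero functions $\psi\in R_{0}$ and
$\beta^{(1)},\ldots,\beta^{(N)}\in W$, the latter with pairwise different
divisors, such that
$$\deg_{0}\psi\leq\frac{2qd}{h}\,,\qquad N\geq n^{(b-4)/(2b+1)},\qquad
\psi/A_{\beta^{(i)}}\in R_{0}\;\mbox{ for all }i.$$
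\end{prop}

\dem
Fix a set ${\cal B}\subseteq D_{0}$ of $B\doteq qd/(ph^{2})$ places, and
let $k\doteq(b-1)\gamma$. Then $B/k\geq\lambda/(pbh^{2})\geq1$. We regard
subsets of ${\cal B}$ as divisors. By Weil's theorem the class number of
$K_{0}$ is at most $(\lambda+1)^{2g_{0}}\leq(2\lambda)^{2\gamma}$. Hence
some divisor class contains $N$ subsets $E\subseteq{\cal B}$ with $k$
elements, where
$$N\geq\frac{(B/k)^{k}}{(2\lambda)^{2\gamma}}\geq
\left(\frac{\lambda^{b-3}}{4\,(pbh^{2})^{b-1}}\right)^{\gamma}
\geq\lambda^{(b-4)\gamma}$$
by (H). On the other hand $n\leq q^{\rho+1}d\leq\lambda^{2b\gamma+4}d\leq
\lambda^{(2b+1)\gamma}$, because $d\leq\lambda^{d}$ and $d+4\leq\gamma$.
This gives the bound on $N$.

For these $E$, the divisors $b\gamma P_{0}-E$ lie in a single class of
degree $\gamma\geq g_{0}$, which contains an effective divisor $E_{0}$. So
for each $E$ there is $\beta\in W$ with divisor $E+E_{0}-b\gamma P_{0}$.
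These are the functions $\beta^{(i)}$.

Let $E_{0}'$ be the part of $E_{0}$ outside $P_{0}$, and let $(\tau)_{0}$
be the divisor of zeros of $\tau$. The zeros of every $A_{\beta^{(i)}}$ are
bounded by
$$Z\doteq h\,(\tau)_{0}+ph\,({\cal B}+E_{0}').$$
By (\ref{small}), the degree of $Z$ is at most
$\kappa h\gamma+qd/h\leq3qd/(2h)$. By the Riemann-Roch theorem there is a
non-zero $\psi\in R_{0}$ vanishing on $Z$ with
$\deg_{0}\psi\leq3qd/(2h)+g_{0}\leq2qd/h$.
\findemo

\begin{thm}\label{decoding}
Let $Q$ be a power of $p$, let $\theta=1/Q$ or $\theta=1-1/Q$, and let
$0<\varepsilon<1-\theta^{2}$. Take $b\geq\max\{5,3/\varepsilon\}$. If $q$
is a sufficiently large square power of $Q$, then the curves of $\X(q,b)$
have $g\leq\varepsilon n$, and
$$L_{1}(m,\theta)\;\left\{\begin{array}{ll}
\leq1/\varepsilon&\mbox{for }m\leq(\theta^{2}-\varepsilon)\,n,\\[3pt]
\geq n^{1/2-\varepsilon}&\mbox{for }
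m=\lfloor(\theta^{2}+\varepsilon)\,n\rfloor.
\end{array}\right.$$
\end{thm}

\dem
Take $q$ so large that $Q\mid h$ and $5/h\leq\varepsilon$. By theorem
\ref{curves} {\bf (i)} and proposition \ref{johnson}, only the lower bound
needs proof. Let $\psi$ and $N$ be as in proposition \ref{pool}. Then
$\deg\psi\leq2qe/h$ and, by the choice of $b$, one has
$N\geq n^{1/2-\varepsilon}$. For $\beta=\beta^{(i)}$ define
$$c\doteq v_{\beta}+v_{\beta}^{Q}+\ldots+v_{\beta}^{q/Q},\qquad
a\doteq\alpha_{\beta}^{h/Q},\qquad w\doteq c/a.$$
Then $c^{Q}-c=v_{\beta}^{q}-v_{\beta}=a^{Q}\Lambda$, and both $\psi/a$ and
$\psi/a^{Q-1}$ lie in $R_{0}$. By theorem \ref{curves} {\bf (iv)},
$v_{\beta}$ takes all the values of $\F_{q}$ equally often on each fibre.
So its trace $c$ takes each value of $\F_{Q}$ at exactly $n/Q$ of the
evaluation points. By proposition \ref{root}, $w$ determines the divisor
of $a$, and hence that of $\beta$. Thus the $N$ functions $w$ are distinct.

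For $\theta=1/Q$, take as received word the evaluation of $\psi y$, and
set
$$f\doteq\psi\,(y-w)=\psi y-(\psi/a)\,c.$$
The second expression shows that $f\in R$ and that $f$ agrees with
$\psi y$ at the $\theta n$ points where $c=0$. The first one and
(\ref{eqw}) give $\deg f\leq\deg\psi+\theta^{2}qe$.

For $\theta=1-1/Q$, take as received word the evaluation of
$\psi y^{Q-1}$, and set
$$f\doteq\psi\,(y^{Q-1}-w^{Q-1}+a^{1-Q})
=\psi y^{Q-1}-(\psi/a^{Q-1})\,(c^{Q-1}-1).$$
Again $f\in R$, and it agrees with the received word at the $\theta n$
points where $c\neq0$. By (\ref{eqw}),
$$\deg\,(y^{Q-1}-w^{Q-1})\leq\frac{qe}{Q^{2}}+(Q-2)\,\frac{qe}{Q}
=\theta^{2}qe.$$
Since $\deg a^{1-Q}\leq0$, we have $\deg f\leq\deg\psi+\theta^{2}qe$ here
too. Notice also that $f=\psi\,(y^{Q-1}-\Lambda/w)$ by (\ref{eqw}).

In both cases $f$ determines $w$, so we have $N$ distinct functions, and
$$\deg f\leq(\theta^{2}+2/h)(1+1/h)\,n\leq(\theta^{2}+5/h)\,n
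\leq(\theta^{2}+\varepsilon)\,n.$$
This proves the theorem.
\findemo

\begin{nota}
The list in theorem \ref{decoding} is indexed by elements of $W$, and
$\sharp W<n$. So this argument cannot give a superpolynomial bound. One
would get such a bound if superpolynomially many of the functions $a$ in
proposition \ref{subfield} divided a common function of degree
$\varepsilon n$. We do not know whether this can happen, nor whether
theorems \ref{recovery} and \ref{decoding} hold on the Garcia-Stichtenoth
curves themselves.
\end{nota}

\end{document}
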